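\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Gromov-Hausdorff limits of leaves and Reeb stability in singular foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\maketitle

\begin{abstract}
Lessa proved that a Gromov-Hausdorff limit of leaves in a compact foliation lies between the limiting leaf and its holonomy cover. We extend this to singular foliations, with no compactness assumption. Every limit is a smooth manifold, namely the quotient of a holonomy cover by a closed subgroup of a Lie group, and we determine which sets of subgroups occur. For smooth singular foliations the convergence is smooth. We also prove that a smooth singular foliation is linearizable around any embedded leaf with compact holonomy group, which answers a question of Androulidakis and Zambon.
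\end{abstract}

\tableofcontents

\section{Introduction}

According to Reeb's local stability theorem, a regular foliation is isomorphic to a linear model near a compact leaf with finite holonomy. In particular the nearby leaves are finite covers of that leaf.

Lessa \cite{lessa} found a form of the second assertion which holds for all leaves. If $x_n\to x$ in a compact foliation, then the pointed leaves $L_{x_n}$ subconverge in the Gromov-Hausdorff sense and the convergence is smooth. Moreover each limit covers $L_x$ and is covered by the holonomy cover of $L_x$. The topology of smooth convergence was then developed for general Riemannian foliated spaces in \cite{abc}.

Lessa also observed that his methods do not apply to singular foliations, such as those of control theory and complex dynamics. The statement itself has to change, since the circles around a center do not cover the center.

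What, then, are the limits of leaves in a singular foliation?

We answer this for foliations spanned by finitely many vector fields whose brackets are combinations of the same fields, each leaf having the metric defined by these fields. The class includes all the foliations of \cite{lessa}, and all singular foliations of compact manifolds in the sense of Androulidakis and Skandalis \cite{as}.

We attach to each point $x$ a holonomy cover $H$, which is a principal bundle over $L_x$ whose structure group $G$ is a Lie group. Every sequence of leaves $L_{x_n}$ with $x_n\to x$ subconverges to $K\backslash H$ for a closed subgroup $K\subset G$. So the limit is a smooth manifold even if the leaves collapse, and there are Riemannian submersions
\[H\to\lim L_{x_n}\to L_x.\]
In a smooth singular foliation there is no collapse and the convergence is smooth. In a regular foliation $G$ is discrete and one recovers Lessa's theorem.

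The set of subgroups $K$ which occur at $x$ is closed, is invariant under conjugation, contains $G$, and has trivial intersection. We show that there are no other restrictions, in either the singular or the regular case. Examples show that the bracket condition cannot be dropped, and that the metric cannot be replaced by the one induced from an ambient manifold.

These results identify the leaves near a leaf with compact holonomy cover, but not the way in which they fit together. The full analogue of Reeb's theorem would be a linear model. Androulidakis and Zambon constructed this model and asked which conditions, if any, besides compactness of the leaf and of its holonomy group, make the foliation isomorphic to it \cite[Section 5]{az13}. In \cite{az14} they proved linearizability for foliations induced by a proper Lie groupoid, using the linearization theorem for such groupoids \cite{zung,cs}. Formal results are given in \cite{lgr}, and a stability theorem for singular Riemannian foliations in \cite{mrs}. We prove that no further condition is needed, and that the leaf only has to be embedded.

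Several of our ingredients have precedents. Lifting vector fields to exponential coordinates is standard in Carnot-Carath\'eodory geometry, and Street \cite{street} obtained uniform charts on the leaves of smooth singular foliations in this way. The use of lower bounds for periods comes from Debord \cite{debord}. The closest work on limits that we know is Mohsen's. He organizes the limits of isotropy Lie algebras into a groupoid \cite{mohsen21}, and identifies the tangent cones of sub-Riemannian manifolds as homogeneous spaces \cite{mohsen22}. Our limits are smooth for the same reason as Fukaya's limits of frame bundles \cite{fukaya}. Euler-like vector fields \cite{blm} were applied to the linearization of singular foliations by Zambon \cite{zambon}. The new step in our proof is to construct such a field by a spectral projection, which replaces averaging over a groupoid.

Section \ref{definitions} contains definitions and examples. The main theorems and their applications are in Section \ref{main}, and the later sections supply the tools. Limits are constructed in Sections \ref{words} and \ref{limits}, smooth convergence is treated in Section \ref{geometry}, and the holonomy cover in Section \ref{holonomy}. Section \ref{linearization} is devoted to linearization.

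\section{Singular foliations and leaf functions}\label{definitions}

\subsection{Definitions}

A \emph{framed manifold} is a connected manifold $M$, possibly a point, with smooth vector fields $V_1,\dots,V_m$ which span every tangent space. They need not be independent. For $a\in\R^m$ put $V_a=\sum a_iV_i$ and $\rho_p(a)=V_a(p)$. We give $M$ the Riemannian metric for which $\rho_p$ is an isometry from $(\ker\rho_p)^\perp$ to $T_pM$. Thus $Y=\sum\langle Y,V_i\rangle V_i$ for every tangent vector $Y$. The Riemannian distance is denoted by $d$.

If $M$ is complete we write $p\cdot a$ for the image of $p$ under the time one flow of $V_a$. A \emph{word} is a finite sequence $w=a^1\cdots a^N$ of letters $a^j\in\R^m$, and $p\cdot w$ is obtained by applying them in order. We put $|w|=\sum|a^j|$ and $w^{-1}=(-a^N)\cdots(-a^1)$. Clearly $d(p,p\cdot w)\le|w|$, and every point of $M$ has the form $p\cdot w$.

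A smooth map between complete framed manifolds which sends each $V_i$ to $V_i$ will be called a \emph{quotient map}. It is a surjective Riemannian submersion, and a Riemannian covering if the dimensions agree.

A \emph{singular foliation} is a metrizable space $X$ partitioned into leaves. Each leaf is a continuously and injectively immersed complete framed manifold, with the same $m$, and we require the following.
\begin{enumerate}
\item[(F1)] The map $(x,a)\mapsto x\cdot a$ is continuous on $X\times\R^m$.
\item[(F2)] One has $[V_i,V_j]=\sum_kc_{ij}^kV_k$, where the functions $c_{ij}^k$ are smooth along leaves and they and all their iterated derivatives along $V_1,\dots,V_m$ are continuous on $X$.
\end{enumerate}
We take $c_{ij}^k$ antisymmetric in $i,j$, and write $[V_a,V_b](x)=V_{c_x(a,b)}(x)$. The dimension of the leaves may vary, and $X$ need not be locally compact.

The \emph{leaf function} sends $x$ to the pointed metric space $(L_x,x)$, where $L_x$ is the leaf through $x$. Pointed Gromov-Hausdorff convergence and smooth convergence have the same meaning as in \cite{lessa}. We say that pointed framed manifolds $(M_n,o_n)$ have \emph{framed limit} $(M,o)$ if
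\[d(o_n\cdot v,o_n\cdot w)\to d(o\cdot v,o\cdot w)\quad\text{for all words }v,w.\]

The \emph{holonomy cover} $H$ at $x$ is the set of words modulo the relation
\[v\sim w\iff d(y\cdot v,y\cdot w)\to0\text{ as }y\to x.\]
The \emph{holonomy group} $G$ consists of the classes of the words $u$ with $x\cdot u=x$. It acts on $H$ by $[u][w]=[uw]$. These definitions are justified in Section \ref{holonomy}.

\subsection{Example: regular foliations}

We call $X$ \emph{regular} if it is a compact foliation in the sense of \cite{lessa}. This means that it is locally a product $\R^d\times T$, with leafwise metrics which vary continuously in the smooth topology. Changes of chart are continuous and isometric along leaves, so their leafwise derivatives are continuous as well.

Take finitely many charts with leafwise orthonormal frames $e_i^\alpha$, and cutoff functions with $\sum\chi_\alpha^2=1$. The fields $\chi_\alpha e_i^\alpha$ define the given metrics. They satisfy (F1), and also (F2) with $c_{ij}^k=\langle[V_i,V_j],V_k\rangle$.

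\subsection{Example: smooth singular foliations}

We call $X$ \emph{smooth} if it is a manifold and the $V_i$ and $c_{ij}^k$ are smooth on $X$. If $X$ is compact then the leaves are automatically complete, by Lemma \ref{lifting}. So every locally finitely generated involutive module of vector fields on a compact manifold gives an example, once generators are chosen. This includes holomorphic singular foliations, and the orbits of analytic control systems with enough brackets added as generators.

For the field $\partial_\theta$ on the plane, the leaves near the origin are circles of length $2\pi$, and the holonomy cover of the origin is such a circle. For $r^2\partial_\theta$ the same circles converge to a line, and the holonomy group is $\R$. For the rotations of $\R^3$, the holonomy cover of the origin is $SO(3)$ and the limits are a sphere and a point.

\subsection{Example: collapsing leaves}

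The field $r^{-1}\partial_\theta$ on the plane, with the origin as a leaf, satisfies (F1) and (F2). Its leaves collapse to a point. So in the general class a limit can have smaller dimension than the approximating leaves.

\subsection{Example: unbounded brackets}

On $\R^3$ with coordinates $(s,z,t)$ take
\[V_1=\partial_s,\qquad V_2=e^{s/t-1/t^2}\partial_z,\]
with $V_2=0$ for $t=0$. These fields are smooth, their orbits are complete, and (F1) holds. For $t\ne0$ the orbit is a hyperbolic plane of curvature $-1/t^2$. As $t\to0$ its unit ball contains arbitrarily large $\frac12$-separated sets, so no subsequence converges. Hence our results fail for arbitrary orbit foliations in the sense of Stefan and Sussmann.

\subsection{Example: the ambient metric}

Let $t\in\C$ act on $\C^2$ by $(z,w)\mapsto(e^tz,e^{it}w)$. The Euclidean metric induces $(e^{2\operatorname{Re}t}+e^{-2\operatorname{Im}t})|dt|^2$ on the orbit of $(1,1)$. The points $t_j=10j\,i$, $j\ge0$, are at mutual distance at least $2$, as one sees by keeping only the first term. They are also at mutual distance at most $4$, because the rays $t_j+(-1+i)\R_+$ have length at most $2$ and approach each other. So even the completion of this leaf is not proper, and the leaf function for the ambient metric does not take values in Gromov space. With our metric the leaf is a Euclidean plane.

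\section{Regularity of leaf functions}\label{main}

\subsection{Regularity theorems}

\begin{theorem}[Precompactness]\label{precompactness}
Let $x_n\to x$ in a singular foliation $X$. After passing to a subsequence, $L_{x_n}$ has a framed limit $M$. This limit is a complete smooth Riemannian manifold, it is also the Gromov-Hausdorff limit, and
\[\dim L_x\le\dim M\le\liminf\dim L_{x_n}.\]
If $\dim L_{x_n}=\dim M$ for large $n$ then the convergence is smooth. This is always the case when $X$ is regular or smooth.
\end{theorem}
\begin{proof}
Lemmas \ref{manifold} and \ref{convergence} give $M$, the convergence, and a quotient map $M\to L_x$. The rest is Lemma \ref{noncollapse}.
\end{proof}

In particular, if $X$ is compact then the image of the leaf function has compact closure, and this closure consists of smooth manifolds.

Recall that the closed subgroups of a Lie group form a compact metrizable space in the Chabauty topology. Here $K_n\to K$ means that every element of $K$ is a limit of elements $k_n\in K_n$, and that every accumulation point of such a sequence lies in $K$. Call a set of closed subgroups of $G$ \emph{admissible} if it is closed, is invariant under conjugation, has $G$ as an element, and the intersection of its elements is trivial.

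\begin{theorem}[Semicontinuity]\label{semicontinuity}
Let $x$ be a point of a singular foliation $X$.
\begin{enumerate}
\item The holonomy cover $H$ is a complete framed manifold. The holonomy group $G$ is a Lie group acting on it freely, properly and isometrically, and $G\backslash H=L_x$. If $X$ is regular then $H$ is the usual holonomy cover.
\item The framed limits of sequences $L_{x_n}$ with $x_n\to x$ are exactly the quotients $K\backslash H$, where $K$ ranges over an admissible set $\Lambda_x$ of closed subgroups of $G$.
\item If $x_n\to x$ and $L_{x_n}$ converges to $M$ in the Gromov-Hausdorff sense, then $M$ is isometric to $K\backslash H$ for some $K\in\Lambda_x$. In particular there are Riemannian submersions $H\to M\to L_x$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first two parts are Lemmas \ref{group} and \ref{subgroups}. For the third, pass to a subsequence with a framed limit and use uniqueness of Gromov-Hausdorff limits.
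\end{proof}

Since $\Lambda_x$ has trivial intersection, $H$ cannot be replaced by a proper quotient in the second part. The next theorem shows that nothing more can be said about $\Lambda_x$.

\begin{theorem}[Realization]\label{realization}
Let a Lie group $G$ act freely, properly and isometrically on a connected Riemannian manifold $P$, with compact quotient. Let $\Lambda$ be an admissible set of closed subgroups. Then some point $x$ of a compact singular foliation has holonomy cover $P$, holonomy group $G$, and $\Lambda_x=\Lambda$. If $G$ is discrete the foliation can be taken regular.
\end{theorem}

The proof is in Section \ref{realizationproof}. The foliations constructed there are only continuous in the transverse direction, and we do not determine which sets occur in smooth ones.

\subsection{Applications to continuity and Reeb stability}

Our first application extends the continuity theorem of \'Alvarez and Candel (see \cite{lessa}), and the genericity of trivial holonomy \cite{emt}.

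\begin{corollary}
The leaf function of a singular foliation is continuous at every point with trivial holonomy group. These points form a residual set.
\end{corollary}
\begin{proof}
The first claim follows from Theorems \ref{precompactness} and \ref{semicontinuity}. By Lemma \ref{uniform} each function $y\mapsto d(y\cdot v,y\cdot w)$ is lower semicontinuous, hence continuous at a residual set of points. Let $x$ be a continuity point for all words with rational letters. By the same lemma it is one for all words. Then $v\sim w$ if and only if $x\cdot v=x\cdot w$, so $G$ is trivial.
\end{proof}

\begin{corollary}
Suppose that $H$ is compact, or that the leaves passing near $x$ have uniformly bounded diameter. Then all leaves passing sufficiently near $x$ are compact. If $X$ is regular or smooth, each of them is diffeomorphic to $K\backslash H$ for some $K\in\Lambda_x$.
\end{corollary}
\begin{proof}
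A sequence of counterexamples would subconverge to some $K\backslash H$, which is compact under either hypothesis. Complete manifolds converging to a compact space are eventually compact. If the convergence is smooth they are eventually diffeomorphic to the limit.
\end{proof}

Now let $\F$ be a singular foliation in the sense of \cite{as}, that is, a locally finitely generated involutive module of compactly supported vector fields on a manifold. Its holonomy groupoid has source fiber $\wh L_x$ and isotropy group $\wh G_x$ at $x$. We recall these in Section \ref{linearization}. They are defined like $H$ and $G$, except that the small correction between two words must depend smoothly on $y$.

Let $L$ be an embedded leaf with normal bundle $N$. A vector field $V$ tangent to $L$ has a linear part $V^{\lin}$, which is a vector field on $N$. The linear parts of the elements of $\F$ generate a module $\F_{\lin}$. By \cite{az14} one has $N=\wh G_x\backslash(\wh L_x\times N_x)$ for a linear action of $\wh G_x$ on $N_x$, and the leaves of $\F_{\lin}$ are the images of the sets $\wh L_x\times\{\nu\}$.

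\begin{theorem}[Reeb stability for singular foliations]\label{reeb}
Let $L$ be an embedded leaf of $\F$ and $x\in L$. If $\wh G_x$ is compact, then a diffeomorphism from a neighborhood of the zero section of $N$ onto a neighborhood of $L$ carries the module $\F_{\lin}$ to $\F$.

If $L$ is also compact, it has arbitrarily small saturated neighborhoods isomorphic to $\wh G_x\backslash(\wh L_x\times D)$, where $D\subset N_x$ is an invariant ball.
\end{theorem}
\begin{proof}
Lemma \ref{global} provides an Euler-like vector field adapted to $\F$ along $L$, and Lemma \ref{scaling} turns it into the diffeomorphism. For the last claim use an invariant inner product on $N_x$.
\end{proof}

The foliation generated by $r^2\partial_\theta$ has zero linear part, so compactness of all the leaves would not be enough.

The Lie algebra of $\wh G_x$ is the isotropy Lie algebra $\{V\in\F:V(x)=0\}/I_x\F$, where $I_x$ is the ideal of functions vanishing at $x$. When $L$ is a point, the next result is the analogue for singular foliations of Conn's linearization theorem \cite{conn}.

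\begin{corollary}
If $L$ is an embedded leaf with finite fundamental group, and its isotropy Lie algebra is compact semisimple, then $\F$ is linearizable around $L$.
\end{corollary}
\begin{proof}
The identity component of $\wh G_x$ is compact by Weyl's theorem. Since $\wh L_x$ is connected, $\pi_1(L)$ maps onto $\pi_0(\wh G_x)$.
\end{proof}

\section{Words and exponential coordinates}\label{words}

Here we obtain the uniform local estimates on which all later sections depend.

Differentiating a flow, one finds that the derivative of $(y,a)\mapsto y\cdot a$ in the direction $(V_u(y),b)$ is $V_{\beta(1)}(y\cdot a)$, where
\begin{equation}\label{variation}
\beta'(t)+c_{y\cdot ta}(a,\beta(t))=b,\qquad\beta(0)=u.
\end{equation}
Indeed, let $\Phi_t$ be the flow of $V_a$. The derivative in $t$ of $d\Phi_{-t}V_{\beta(t)}$ is $d\Phi_{-t}(V_{\beta'}+[V_a,V_\beta])$, so \eqref{variation} is the usual variational equation.

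\begin{lemma}[Lifting]\label{lifting}
Let $Q\subset X$ be compact and $\eta>0$. There are a neighborhood $O$ of $Q$, a ball $B\subset\R^m$ centered at $0$, a number $\delta>0$, and for each $y\in O$ pointwise independent vector fields $\wt V_1^y,\dots,\wt V_m^y$ on $B$, such that:
\begin{enumerate}
\item The map $a\mapsto y\cdot a$ sends $\wt V_i^y$ to $V_i$, and $\wt V_a^y(ta)=a$.
\item The fields $\wt V_i^y$ depend continuously on $y$ in the smooth topology.
\item Every smooth curve in $L_y$ which starts at $y$ and has length $\ell\le\delta$ ends at a point $y\cdot a$ with $a\in B$ and $|a|\le(1+\eta)\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J_y(a)b=\beta(1)$, where $\beta$ solves \eqref{variation} with $u=0$. Then $J_y(0)$ is the identity, and $J_y(ta)a=a$ by antisymmetry of $c$.

Let $f$ range over the $c_{ij}^k$ and their iterated derivatives. Suppose that the derivatives in $a$ of all the functions $f(y\cdot a)$, up to order $l$, are jointly continuous in $(y,a)$. By \eqref{variation} the same is true of $J_y(a)$. The identity
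\[\partial_b\,f(y\cdot a)=\sum_k(J_y(a)b)_k\,(V_kf)(y\cdot a)\]
then gives the statement for $l+1$. The case $l=0$ holds by (F1) and (F2), so it holds for all $l$.

Choose $O$ and $B$ so that $J_y(a)$ is invertible with $\|J_y(a)^{-1}\|\le1+\eta$ on $O\times B$, and put $\wt V_b^y(a)=J_y(a)^{-1}b$. This gives the first two properties.

A unit speed curve satisfies $\gamma'=V_{u(t)}(\gamma)$, where $u_i=\langle\gamma',V_i\rangle$ and $|u|=1$. The solution of $\alpha'=\wt V^y_{u(t)}(\alpha)$ with $\alpha(0)=0$ has speed at most $1+\eta$. It stays in $B$ up to time $\delta$ if $\delta$ is small, and $\gamma(t)=y\cdot\alpha(t)$ by uniqueness.
\end{proof}

We call $\alpha$ the lift of $\gamma$. We write $a*b$ for the time one flow of $\wt V^y_b$ from $a$, when it exists, leaving $y$ implicit. Then
\[y\cdot a\cdot b=y\cdot(a*b),\qquad0*b=b,\]
and $b\mapsto a*b$ is a local diffeomorphism at $b=0$.

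\begin{lemma}[Uniform control by words]\label{uniform}
Let $x\in X$ and $R>0$.
\begin{enumerate}
\item For each $N$, the maps $w\mapsto y\cdot w\in L_y$ are uniformly Lipschitz on the words with $N$ letters and $|w|\le R$, for $y$ near $x$.
\item For each $\eta>0$ there is $N$ with the following property. If $y$ is near $x$ and $p,q\in L_y$ are within distance $R$ of $y$, then $q=p\cdot u$ for a word with $N$ letters and $|u|\le(1+\eta)d(p,q)$.
\item The functions $y\mapsto d(y\cdot v,y\cdot w)$ are lower semicontinuous.
\end{enumerate}
\end{lemma}
\begin{proof}
The words in the first part form a compact convex set. So $c$ is bounded at the points $y\cdot w$ for $y$ near $x$, and \eqref{variation} bounds the differential.

For the second part assume $\eta\le1$, and apply Lemma \ref{lifting} to the closed ball $Q$ of radius $6R$ about $x$ in $L_x$. Take $N\ge2R/\delta$. For $y$ near $x$ one has $y\cdot w\in O$ for all words with at most $2N$ letters and $|w|\le6R$. Cut minimizing geodesics from $y$ to $p$ and from $p$ to $q$ into $N$ equal pieces each. By induction every piece starts at such a point $y\cdot w$, and therefore can be replaced by one letter.

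For the third part let $y_n\to x$. Use the second part to write $y_n\cdot w=y_n\cdot vu_n$, and pass to a subsequence with $u_n\to u$. Then $x\cdot w=x\cdot vu$ by (F1), and $\eta$ was arbitrary.
\end{proof}

A single complete framed manifold is a singular foliation with one leaf. So its distance is given by $d(p,q)=\inf\{|u|:p\cdot u=q\}$.

\section{Smoothness of limits}\label{limits}

We now construct the manifolds of Theorems \ref{precompactness} and \ref{semicontinuity} as sets of classes of words.

\subsection{Closed relations}

The following lemma is an adaptation of Cartan's proof of the closed subgroup theorem.

\begin{lemma}\label{cartan}
Fix one of the frames of Lemma \ref{lifting}. Let $\sim$ be a closed equivalence relation on $B$ such that $a\sim a'$ implies $a*b\sim a'*b$ whenever both are defined. Then, on some neighborhood of $0$, the classes are the fibers of a submersion, and the fields $\wt V_i$ descend to its image.
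\end{lemma}
\begin{proof}
For $k$ and $a$ in a small ball $B'$ put $\varphi_k(a)=k*a$. Then $\varphi_0$ is the identity, and if $k\sim0$ then $\varphi_k(a)\sim a$. Define
\[Y_v(a)=\frac{d}{dt}\Big|_{t=0}\varphi_{tv}(a).\]
This vector field is linear in $v$, and $Y_v(0)=v$. Let $\mathfrak k$ be the set of $v$ such that each integral curve of $Y_v$ in $B'$ lies in one class. It is a linear subspace, by Trotter's product formula and the closedness of the relation.

Suppose that $k_j\sim0$, $0\ne k_j\to0$, and $k_j/|k_j|\to v$. Then $\varphi_{k_j}=\mathrm{id}+|k_j|Y_v+o(|k_j|)$ locally uniformly. As in Euler's method, the $\lfloor t/|k_j|\rfloor$-th iterate of $\varphi_{k_j}$ converges to the time $t$ flow of $Y_v$. Hence $v\in\mathfrak k$.

Let $S$ be a complement of $\mathfrak k$. We claim that distinct points of $S$ near $0$ are inequivalent. Otherwise there are $s_j\ne s_j'$ in $S$, tending to $0$, with $s_j\sim s_j'$. Since $s_j*(-s_j)=0$, we have $k_j:=s_j'*(-s_j)\sim0$. The maps $a\mapsto a*(-s_j)$ tend to the identity in $C^1$ near $0$, so
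\[k_j=s_j'-s_j+o(|s_j'-s_j|).\]
A limit of $k_j/|k_j|$ is then a unit vector in $S\cap\mathfrak k$, which is impossible.

The map $(v,s)\mapsto\exp(Y_v)(s)$ on $\mathfrak k\times S$ is a local diffeomorphism at the origin, and $\exp(Y_v)(s)\sim s$. Its $S$-coordinate is the required submersion. The fields descend because their flows preserve the relation.
\end{proof}

\subsection{The limit manifold}

In the next lemma $y\to x$ is understood either without restriction or along a fixed sequence.

\begin{lemma}\label{manifold}
Write $v\sim w$ if $d(y\cdot v,y\cdot w)\to0$ as $y\to x$. The set $M$ of classes is a complete framed manifold with $[w]\cdot a=[wa]$, and $\pi[w]=x\cdot w$ is a quotient map onto $L_x$.
\end{lemma}

We take the class $o$ of the empty word as basepoint.

\begin{proof}
Lemma \ref{uniform} shows that $\pi$ is well defined, and that the relation is closed on words with a given number of letters.

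If $v\sim w$, then Lemma \ref{lifting} gives $y\cdot w=y\cdot v\cdot b(y)$ with $b(y)\to0$. By the Lipschitz estimate, $va\sim wa$ for every letter $a$.

Fix $w$, and let $*$ refer to the frame at $x\cdot w$. The frames at $y\cdot w$ converge to this frame, and so do their flows. Therefore
\begin{equation}\label{product}
wab\sim w(a*b)
\end{equation}
whenever $a*b$ is defined. It follows that the relation $wa\sim wa'$ on $B$ satisfies the hypotheses of Lemma \ref{cartan}. This identifies the set of classes $[wa]$, for $a$ near $0$, with an open subset of a vector space. We use these identifications as charts.

Suppose $[wa_0]=[w'a_0']$. By \eqref{product} we have $[w(a_0*b)]=[w'(a_0'*b)]$ for small $b$. So there is a local diffeomorphism $h$ with $[wa]=[w'h(a)]$ near $a_0$. This shows that overlaps are open and changes of chart are smooth. The resulting manifold is Hausdorff because the relation is closed.

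In each chart the lifted fields descend to fields which span the tangent spaces. By \eqref{product} their flows are $[v]\mapsto[v(ta)]$, independently of the chart. So $M$ is a connected framed manifold and $\pi$ sends $V_i$ to $V_i$.

Finally, let $p_j$ be a Cauchy sequence in $M$. The points $\pi(p_j)$ lie in a compact subset $Q$ of $L_x$. Take $B$ and $\delta$ from Lemma \ref{lifting} for $Q$. By \eqref{product}, curves in $M$ of length at most $\delta$ starting at $p_j$ lift to $B$ as in that lemma. So the open $\delta$-ball about $p_j$ lies in the compact set $p_j\cdot\overline B$, and the sequence converges.
\end{proof}

\begin{lemma}\label{convergence}
Every sequence $x_n\to x$ has a subsequence along which $d(x_n\cdot v,x_n\cdot w)$ converges for all words $v,w$. For any sequence with this property, the manifold $M$ of Lemma \ref{manifold} is both the framed limit and the Gromov-Hausdorff limit of $L_{x_n}$.
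\end{lemma}
\begin{proof}
The subsequence exists by Lemma \ref{uniform} and the Arzel\`a-Ascoli theorem. The convergence is uniform on bounded sets of words with a fixed number of letters. Call the limit $D(v,w)$.

If $vu\sim w$ then $D(v,w)\le|u|$. Hence $D(v,w)\le d([v],[w])$.

Conversely, write $x_n\cdot w=x_n\cdot vu_n$, where $u_n$ has $N$ letters and $|u_n|\le(1+\eta)d(x_n\cdot v,x_n\cdot w)$. If $u$ is an accumulation point of $u_n$, then $D(vu,w)=0$ by the Lipschitz estimate. So $d([v],[w])\le|u|\le(1+\eta)D(v,w)$. This proves that $M$ is the framed limit.

For each $R$, Lemma \ref{uniform} gives a compact set $\mathcal C$ of words such that $o\cdot\mathcal C$, and $x_n\cdot\mathcal C$ for large $n$, contain the balls of radius $R$ about the basepoints. The correspondences $\{(x_n\cdot w,o\cdot w):w\in\mathcal C\}$ have distortion tending to $0$. This is Gromov-Hausdorff convergence.
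\end{proof}

\section{Bounded geometry of leaves}\label{geometry}

This section proves the assertions on dimension and smooth convergence in Theorem \ref{precompactness}. We denote the curvature tensor of the leaves by $\mathrm{Rm}$.

\begin{lemma}\label{curvature}
Given $x$, $R$ and $k$, the norms $|\nabla V_i|$ and $|\nabla^k\mathrm{Rm}|$ are bounded on the ball of radius $R$ about $y$ in $L_y$, uniformly for $y$ near $x$.
\end{lemma}
\begin{proof}
The matrix $\Theta=(\langle V_i,V_j\rangle)$ is the orthogonal projection onto $(\ker\rho)^\perp$, so its entries are bounded. Put $A=c(a,\cdot)$. By \eqref{variation}, the equation $\beta'=-A\beta$ transports $\ker\rho$ along the flow of $V_a$. Hence
\[V_a\Theta=\Theta A(1-\Theta)+(1-\Theta)A^{T}\Theta.\]
By Koszul's formula $\langle\nabla_{V_i}V_j,V_k\rangle$ is a polynomial in $\Theta$ and $c$. It follows that the values of $\nabla^k\mathrm{Rm}$ on the fields $V_i$ are polynomials in $\Theta$ and the iterated derivatives of $c$. The sum of their squares is $|\nabla^k\mathrm{Rm}|^2$. The derivatives of $c$ are bounded on the balls in question by (F2) and the second part of Lemma \ref{uniform}.
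\end{proof}

We use two known results. The first is the Cheeger-Gromov compactness theorem \cite[Chapter 5]{mt}. It says that complete pointed manifolds of one dimension subconverge smoothly, provided each $\nabla^k\mathrm{Rm}$ is uniformly bounded on balls of each fixed radius and the injectivity radii at the basepoints are bounded below.

The second is the period bounding lemma \cite{yorke,debord}. For smooth vector fields $V_1,\dots,V_m$ on a manifold and a compact set $Q$, there is $\epsilon>0$ such that
\begin{equation}\label{period}
y\in Q,\quad|a|<\epsilon,\quad y\cdot a=y\quad\Longrightarrow\quad V_a(y)=0.
\end{equation}

\begin{lemma}\label{noncollapse}
Let $x_n\to x$ and let $M$ be the framed limit of $L_{x_n}$. Then $\dim M\le\dim L_{x_n}$ for large $n$. If equality holds for large $n$, the convergence is smooth. Equality does hold for large $n$ when $X$ is regular or smooth.
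\end{lemma}
\begin{proof}
Smooth convergence comes from a topology \cite{abc}, so for each claim we may pass to subsequences. Assume that $\ker\rho_{x_n}$ converges to a subspace $\mathfrak n\subset\R^m$.

If $a_n\in\ker\rho_{x_n}$ tends to $a$, then $x_n\cdot ta_n=x_n$, and so $o\cdot ta=o$ for all $t$. Thus $\mathfrak n\subset\ker\rho_o$. This gives the inequality, with equality exactly when $\mathfrak n=\ker\rho_o$.

Assume equality, and suppose that the injectivity radius at $x_n$ tends to $0$. By Lemma \ref{curvature} and Klingenberg's lemma there are unit speed geodesic loops $\gamma_n$ at $x_n$ of length $\ell_n\to0$. The functions $u_n=(\langle\gamma_n',V_i\rangle)_i$ have uniformly bounded derivative. We may assume that $u_n(0)\to u$, and then $u$ is a unit vector orthogonal to $\mathfrak n$.

The lift of $\gamma_n$ ends at $k_n=\ell_n(u+o(1))$, and $x_n\cdot k_n=x_n$. So $x_n$ is fixed by $\lfloor t/\ell_n\rfloor k_n$, which tends to $tu$. Therefore $o\cdot tu=o$ for all $t$. Hence $u\in\ker\rho_o=\mathfrak n$, a contradiction. The Cheeger-Gromov theorem now gives a smooth limit, which must be isometric to $M$.

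If $X$ is regular, equality follows from $\dim M\ge\dim L_x$. If $X$ is smooth, take a small $u\in\ker\rho_o$. Then $d(x_n\cdot u,x_n)\to0$, so $x_n\cdot u\cdot b_n=x_n$ with $b_n\to0$. Using the frame at $x_n$, put $k_n=u*b_n$. Then $k_n\to u$ and $x_n\cdot k_n=x_n$. By \eqref{period} we get $k_n\in\ker\rho_{x_n}$, and so $u\in\mathfrak n$.
\end{proof}

\section{The holonomy cover and its quotients}\label{holonomy}

We complete here the proofs of Theorems \ref{semicontinuity} and \ref{realization}.

\subsection{The holonomy group}

By Lemma \ref{manifold}, $H$ is a complete framed manifold with a quotient map $\pi:H\to L_x$.

\begin{lemma}\label{group}
The holonomy group $G$ is a Lie group acting freely, properly and isometrically on $H$, and its orbits are the fibers of $\pi$. If $X$ is regular then $H$ is the usual holonomy cover.
\end{lemma}
\begin{proof}
Let $x\cdot u=x$. As $y\to x$ we have $y\cdot u\to x$, so the map $[w]\mapsto[uw]$ is well defined. It commutes with the flows and preserves $\pi$, and its inverse is given by $u^{-1}$. Hence it is an isometry.

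A map which commutes with the flows is determined by its value at one point. If $\pi[v]=\pi[w]$, then $u=vw^{-1}$ sends $[w]$ to $[v]$. So $G$ acts simply transitively on each fiber, and it is the group of all isometries which commute with the flows and preserve $\pi$. This is a closed subgroup of the isometry group. By the Myers-Steenrod theorem it is a Lie group acting properly.

Suppose $X$ is regular. Two points of one leaf which tend to the same point of $X$ have leafwise distance tending to $0$ if and only if they eventually lie in the same plaque. So $v\sim w$ exactly when the corresponding paths from $x$ have the same endpoint and the same holonomy germ. This is the usual definition.
\end{proof}

For a closed subgroup $K\subset G$, the quotient $K\backslash H$ is a complete framed manifold with distance
\begin{equation}\label{quotientdistance}
d(Kp,Kq)=\min_{k\in K}d(kp,q).
\end{equation}
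Since the action is proper, this depends continuously on $(K,p,q)$ for the Chabauty topology.

\begin{lemma}\label{subgroups}
Each framed limit of leaves $L_{x_n}$ with $x_n\to x$ is $K\backslash H$ for a unique closed subgroup $K$. The set $\Lambda_x$ of these subgroups is admissible.
\end{lemma}
\begin{proof}
Let $M$ be such a limit. Words which are equivalent in $H$ are equivalent in $M$, so there is a pointed quotient map $f:H\to M$. Let $K$ be the closed subgroup of those $g$ with $f\circ g=f$.

If $f[v]=f[w]$, then $u=vw^{-1}$ fixes $x$ and is equivalent in $M$ to the empty word. So $f[uw']=f[w']$ for all $w'$, which means that $[u]\in K$. Thus the fibers of $f$ are the orbits of $K$, and $M=K\backslash H$. Uniqueness holds because the action is free.

The constant sequence gives $G\in\Lambda_x$. Replacing $x_n$ by $x_n\cdot u$ replaces $K$ by $[u]^{-1}K[u]$. If $[u]\ne1$, then $d(x_n\cdot u,x_n)$ is bounded below along some sequence $x_n\to x$. A framed limit of a subsequence gives an element of $\Lambda_x$ which does not contain $[u]$.

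Finally let $K_j\in\Lambda_x$ tend to $K$. Enumerate the pairs $(v,w)$ of words with rational letters. Choose $y_j\to x$ so that $d(y_j\cdot v,y_j\cdot w)$ is within $1/j$ of $d(K_j[v],K_j[w])$ for the first $j$ pairs. By \eqref{quotientdistance} and Lemma \ref{uniform}, $K\backslash H$ is the framed limit of $L_{y_j}$.
\end{proof}

\subsection{Realization}\label{realizationproof}

Matte Bon and Tsankov \cite[Theorem 1.1]{mbt} proved that every closed, conjugation invariant set of closed subgroups of a second countable locally compact group is the set of stabilizers of an action on a compact metrizable space.

\begin{proof}[Proof of Theorem \ref{realization}]
Let $Y$ be such a $G$-space for $\Lambda$. Let $T$ be the one point compactification of $Y\times\N$, with $G$ fixing $\infty$. Put $X=G\backslash(P\times T)$, a compact bundle over $G\backslash P$ with fiber $T$.

Applying a partition of unity to the vector bundle $G\backslash TP$, we get invariant fields $V_1,\dots,V_m$ which define the metric of $P$. The functions $c_{ij}^k=\langle[V_i,V_j],V_k\rangle$ are invariant too. So $X$ is a singular foliation, whose leaves are the quotients $G_t\backslash P$ by the stabilizers of points $t\in T$. It is regular if $G$ is discrete.

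Take $x=[o,\infty]$. A sequence tending to $x$ has the form $[o_n,t_n]$ with $o_n\to o$ and $t_n\to\infty$. Along a subsequence $G_{t_n}\to K\in\Lambda$, and by \eqref{quotientdistance} the framed limit is $K\backslash P$. Every $K\in\Lambda$ is obtained, by taking $t_n=(y,n)$ with $G_y=K$.

Consequently $v\sim w$ if and only if $o\cdot v$ and $o\cdot w$ have the same image in $K\backslash P$ for all $K\in\Lambda$. The action is free and $\Lambda$ has trivial intersection, so this means $o\cdot v=o\cdot w$. Hence $H=P$, the holonomy group is $G$, and $\Lambda_x=\Lambda$.
\end{proof}

\section{Linearization}\label{linearization}

This last section contains the lemmas used for Theorem \ref{reeb}. Throughout, $\F$ is a singular foliation in the sense of \cite{as}.

\subsection{Smooth holonomy}

Letters may now be arbitrary elements of $\F$, and $\Phi_w(y)=y\cdot w$ is a diffeomorphism preserving $\F$. When local generators $V_1,\dots,V_k$ have been chosen, $a\in\R^k$ stands for the letter $V_a$. The frames of Lemma \ref{lifting} and the product $a*b$ now depend smoothly on $y$. For small $a,a'$ we let $\log_aa'$ be the small solution $b$ of $a*b=a'$. It is smooth in $(y,a,a')$ and vanishes when $a=a'$.

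\begin{lemma}\label{absorption}
Let $y(q)$ be a smooth family of points and $v(q)$ a smooth family of words. Choose generators near $y(q_0)\cdot v(q_0)$. Then for $q$ near $q_0$,
\[y(q)\cdot v(q)=y(q)\cdot v(q_0)\cdot b(q),\]
with $b$ smooth and $b(q_0)=0$.
\end{lemma}
\begin{proof}
Move the letters linearly from $v(q_0)$ to $v(q)$. By \eqref{variation} the endpoint has velocity $V_{u(t,q)}$, with $u$ smooth and $u(t,q_0)=0$. Let $b(q)$ be the endpoint of the solution of $\alpha'=\wt V_{u(t,q)}(\alpha)$, $\alpha(0)=0$.
\end{proof}

Write $v\approx w$ if $y\cdot w=y\cdot v\cdot b(y)$ for $y$ near $x$, where $b$ is smooth and $b(x)=0$. The set of classes is the source fiber $\wh L_x$ of the holonomy groupoid. Indeed, in \cite[Corollary 2.11]{as} two words are identified at $x$ when smooth families through them define the same local diffeomorphism, and Lemma \ref{absorption} puts this condition in the form above. From now on brackets denote $\approx$-classes.

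We need two results from the literature.
\begin{enumerate}
\item Debord's theorem \cite{debord} (see also \cite{az13}). The set $\wh L_x$ is a connected manifold, and it is a principal bundle over $L_x$ for the Lie group $\wh G_x$ of classes of words fixing $x$. If $V_1,\dots,V_k$ induce a basis of $\F/I_z\F$ at $z=x\cdot w$, then $a\mapsto[wa]$ is a chart near $0$.
\item The splitting theorem \cite{as,az14}. Near $x$ the manifold is a product of open sets in $\R^d$ and $\R^n$. The module $\F$ is generated by the coordinate fields of the first factor and by fields $V_1,\dots,V_k$ on the second which vanish at $x$. Together they can be taken to induce a basis of $\F/I_x\F$.
\end{enumerate}

For smooth foliations in the sense of Section \ref{definitions}, $v\approx w$ implies $v\sim w$. So $H$, and with it every limit of leaves at $x$, is a quotient of $\wh L_x$.

Let $L$ be an embedded leaf and $I_L$ the ideal of functions vanishing on it. A vector field $W$ is \emph{Euler-like} if it vanishes on $L$ and its linear part is the Euler field of $N$. We call $W$ \emph{adapted} if it is Euler-like and $[W,\F]\subset I_L\F$ near each point of $L$. It is enough to check this inclusion on generators.

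\subsection{An approximate action}

Assume from now on that $\wh G_x$ is compact. In this subsection and the next we work in a small ball $T\subset\R^n$ about $x$ in the second factor of the splitting, with words in $V_1,\dots,V_k$.

By Debord's theorem these words represent an open connected subgroup of $\wh G_x$. This is the identity component $G_0$, which is compact, and it has charts $a\mapsto[wa]$ with $a\in\R^k$. Because of the product structure, the relation $\approx$ between such words can be tested on $T$.

Consider a germ at $x$ of the form $y\mapsto y\cdot v(y)$, with $v$ smooth. It is a local diffeomorphism, because the $V_i$ vanish at $x$. By Lemma \ref{absorption} the element $[v(x)]\in G_0$ depends only on the germ, and we call it the class of the germ.

A \emph{family} over an open set $O\subset G_0$ is a smooth map $\phi$ from a neighborhood of $O\times\{x\}$ to $\R^n$ which is locally of the form
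\[\phi(p,y)=y\cdot v(p,y),\qquad v\text{ smooth},\quad[v(p,x)]=p.\]

\begin{lemma}\label{action}
After shrinking $T$, there is a family $\phi$ defined on $G_0\times T$. Moreover there are smooth vector fields $\xi_1,\dots,\xi_k$ on $G_0\times T$ which are $\phi$-related to $V_1,\dots,V_k$ and form a frame on each $G_0\times\{y\}$. For $y=x$ they are left invariant.
\end{lemma}
\begin{proof}
Near $p_0=[w]$ let $a(p)$ be the coordinate defined by $p=[wa(p)]$. Then $y\cdot w\cdot a(p)$ is a family, so families exist locally. By Lemma \ref{absorption} and the definition of $\approx$, any family can be written near $(p_0,x)$ as
\begin{equation}\label{normalform}
\phi(p,y)=y\cdot w\cdot a(p,y),
\end{equation}
with $a$ smooth and $a(p_0,x)=0$. Comparing classes gives $a(p,x)=a(p)$.

Let $\phi$ and $\phi'$ be two families over $O$. Locally they have coefficients $a$ and $a'$ as in \eqref{normalform}. Putting $b=\log_aa'$ we get
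\begin{equation}\label{difference}
\phi'=\phi\cdot b,\qquad b\text{ smooth},\quad b(p,x)=0.
\end{equation}

We claim that \eqref{difference} has a single solution near $C\times\{x\}$, for any compact $C\subset O$. Let $b$ and $b'$ be solutions over two open sets, and on the overlap put $e=\log_bb'$, using the frame at $\phi(p,y)$. Then $e(p,x)=0$ and $\phi'\cdot e=\phi'$. By \eqref{period}, $V_e$ vanishes at $\phi'(p,y)$ when $y$ is near $x$. So $b*(\chi e)$ is again a solution, for any cutoff function $\chi(p)$. It equals $b$ where $\chi=0$ and $b'$ where $\chi=1$. Induction over a finite cover of $C$ proves the claim.

In turn, $\phi\cdot(\chi b)$ is a family which equals $\phi$ where $\chi=0$ and $\phi'$ where $\chi=1$. A second induction over a finite cover gives a family over all of $G_0$.

In \eqref{normalform} the map $p\mapsto a(p,y)$ is a local diffeomorphism for $y$ near $x$. Pulling back $\wt V_i^{y\cdot w}$ by it gives local fields tangent to $G_0$ and $\phi$-related to $V_i$. For $y=x$ the identity $[w(a*b)]=[wab]$ shows that these are the generators of the right translations $p\mapsto p[te_i]$, whatever $w$ is. So a partition of unity on $G_0$ gives fields $\xi_i$ with the stated properties.
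\end{proof}

\subsection{An adapted field on the transversal}

\begin{lemma}\label{local}
There is a vector field $W$ near $x$ in $T$ with $W(x)=0$, $dW_x=\mathrm{id}$, and $[V_i,W]\in I_x\F$ for all $i$.
\end{lemma}
\begin{proof}
We shrink $T$ whenever necessary. Each $\phi_p=\phi(p,\cdot)$ is an open embedding, so $\phi$ is a submersion onto a neighborhood $U$ of $x$. The $\xi_i$ frame the compact connected manifold $G_0\times\{y\}$, so $\phi$ maps it submersively onto a whole leaf. Thus $U$ is a union of compact leaves.

\emph{Step 1: lifting the bracket.} For a complex vector field $Z$ on $U$ define $\tau Z:G_0\times T\to\C^n$ by $\tau Z(p,y)=(\phi_p^*Z)(y)$. Write $\rho_y(b)=V_b(y)$ for $b\in\C^k$.

Apply \eqref{variation} to the local form $y\cdot v(p,y)$. It gives $d\phi_p(V_b(y))=V_{Ab}(\phi(p,y))$ for a smooth matrix $A(p,y)$, defined locally in $p$. This matrix is invertible at $y=x$, since the terms coming from the derivative of $v$ vanish there. So, after a partition of unity, each $\tau V_j$ is $\rho_y$ applied to a smooth function of $(p,y)$.

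The fields $(\xi_i,0)$ and $(0,\tau Z)$ on $G_0\times T$ are $\phi$-related to $V_i$ and $Z$. Hence their bracket
\[\bigl(-\partial_y\xi_i\cdot\tau Z,\ \xi_i(\tau Z)\bigr)\]
is related to $[V_i,Z]$. Its first component is a combination of the $\xi_j$ with coefficients linear in $\tau Z$. Therefore
\[\tau[V_i,Z]=D_i\tau Z,\qquad\text{where }D_iu=\xi_iu-\rho_y\Gamma_iu\]
and the $\Gamma_i(p,y)$ are smooth $k\times n$ matrices.

Put $\Lap Z=\sum[V_i,[V_i,Z]]$, $\wt\Lap=\sum D_i^2$ and $\Delta=\sum\xi_i^2$. Since $\rho_y$ does not depend on $p$,
\begin{equation}\label{laplacians}
\tau\Lap=\wt\Lap\tau,\qquad\wt\Lap=\Delta-\rho_y\mathcal R,
\end{equation}
where $\mathcal R$ is a first order operator which differentiates only along $G_0$.

\emph{Step 2: the resolvent.} We regard $\wt\Lap$ and $\Delta$ as elliptic operators on $G_0$ depending smoothly on $y$. At $y=x$ we have $\rho_x=0$. So both are the Laplacian of a left invariant metric, for which $0$ is an isolated eigenvalue whose eigenfunctions are the constants.

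Let $C\subset\C$ be a small circle about $0$, with no other eigenvalue on or inside it. For $y$ near $x$ and $\lambda\in C$, the operators $\lambda-\wt\Lap$ and $\lambda-\Delta$ are invertible. By elliptic regularity their inverses depend smoothly on $(y,\lambda)$ between Sobolev spaces of every order. The projection
\[\Pi=\frac1{2\pi i}\oint_C(\lambda-\Delta)^{-1}d\lambda\]
has locally constant rank, so it has rank one on scalar functions. Since $\Delta1=0$, its range consists of the functions which do not depend on $p$.

Let $E(y)=y-x$ be the Euler field, and put $u_\lambda=(\lambda-\wt\Lap)^{-1}\tau E$. This is smooth in $(\lambda,p,y)$. We claim that $u_\lambda=\tau Z_\lambda$ for a smooth field $Z_\lambda$ on $U$.

The operator $\Lap$ differentiates only along leaves. On each compact leaf it acts on sections of the restriction of $TU\otimes\C$, and it is elliptic with scalar symbol. So $\lambda-\Lap$ has index $0$ there. It is injective by \eqref{laplacians}, hence invertible. Define $Z_\lambda=(\lambda-\Lap)^{-1}E$ leaf by leaf. Then $\tau Z_\lambda=u_\lambda$ by uniqueness, and $Z_\lambda$ is smooth because $\phi$ is a surjective submersion.

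Now set
\[W=\frac1{2\pi i}\oint_CZ_\lambda\,d\lambda.\]
This field is real, since $Z_{\bar\lambda}=\overline{Z_\lambda}$.

\emph{Step 3: properties of $W$.} By \eqref{laplacians},
\begin{equation}\label{resolvent}
(\lambda-\Delta)u_\lambda=\tau E-\rho_y\mathcal Ru_\lambda.
\end{equation}
We have $\tau E(p,y)=y-x+O(|y-x|^2)$, so $u_\lambda(p,x)=0$. Differentiating \eqref{resolvent} in $y$ at $x$ gives $(\lambda-\Delta)\partial_yu_\lambda=\mathrm{id}$, and so $\partial_yu_\lambda=\lambda^{-1}\mathrm{id}$ there. Hence $W(x)=0$ and $dW_x=\mathrm{id}$.

Apply $(\lambda-\Delta)^{-1}$ to \eqref{resolvent} and integrate over $C$. This gives
\[\tau W=\Pi\tau E-\rho_y\beta,\qquad\beta=\frac1{2\pi i}\oint_C(\lambda-\Delta)^{-1}\mathcal Ru_\lambda\,d\lambda.\]
The function $\beta$ is smooth and vanishes for $y=x$. Since $\Pi\tau E$ does not depend on $p$,
\[\tau[V_i,W]=D_i\tau W=-\rho_y(\xi_i\beta+\Gamma_i\tau W).\]
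The expression in parentheses is smooth and vanishes for $y=x$. Fixing $p$ and pushing forward by $\phi_p$, we conclude that $[V_i,W]\in I_x\F$.
\end{proof}

\subsection{Extension along the leaf}

\begin{lemma}\label{global}
There is an adapted vector field on a neighborhood of $L$.
\end{lemma}
\begin{proof}
Extend the field of Lemma \ref{local} so that it does not depend on the first factor of the splitting. This gives an adapted germ $W$ at $x$.

Call two germs at a point of $L$ congruent if their difference lies in $I_L\F$. A germ congruent to an adapted one is adapted, and so is an average of finitely many adapted germs. The diffeomorphisms $\Phi_w$ preserve both notions. Let $W_w=(\Phi_w)_*W$, an adapted field near $x\cdot w$.

Let $W'$ be adapted near $z\in L$, and choose generators there. Integrating $[V_a,W']\in I_L\F$ along the flow and using \eqref{variation}, we get for small $a$
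\begin{equation}\label{transport}
d\Phi_a(W'(y))=W'(y\cdot a)+V_{\beta(a,y)}(y\cdot a),
\end{equation}
where $\beta$ is smooth and vanishes for $y\in L$.

Next let $f(y)=y\cdot b(y)$ be a local diffeomorphism with $b(z)=0$. Then $df(W'(y))$ is the sum of $d\Phi_{b(y)}(W'(y))$ and the value of $V_{J_y(b)\,db(W')}$ at $f(y)$. The function $db(W')$ vanishes on $L$. So $f_*W'$ is congruent to $W'$, by \eqref{transport}.

It follows that the congruence class of $W_w$ at $x\cdot w$ depends only on $p=[w]\in\wh L_x$. By \eqref{transport} again, the single field $W_w$ represents these classes for all $p$ in a neighborhood of $[w]$. In particular the class is constant on each connected component of a fiber of $\wh L_x\to L$.

As $\wh G_x$ is compact, each fiber has finitely many components. Averaging over them defines a congruence class of adapted germs at every point of $L$. By local triviality of the bundle, these classes are locally represented by a single vector field.

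We thus have adapted fields $W_\alpha$ on open sets covering $L$, any two of which are congruent at each point of $L$ where both are defined. Let $\chi_\alpha$ be a subordinate partition of unity. Then $\sum\chi_\alpha W_\alpha$ is locally congruent to one of the $W_\alpha$, so it is adapted.
\end{proof}

\begin{lemma}\label{scaling}
If there is an adapted vector field near $L$, then some tubular neighborhood embedding carries $\F_{\lin}$ to $\F$ near the zero section.
\end{lemma}
\begin{proof}
Every Euler-like field $W$ is, near $L$, the image of the Euler field of $N$ under a tubular neighborhood embedding \cite{blm}. We use this embedding to work in $N$, and let $\kappa_t$ be multiplication by $t$ in the fibers.

Take generators $V_i$ on a small fiberwise star-shaped neighborhood of a point of $L$. We may assume that $[W,V_i]=\sum b_{ij}V_j$ there, with $b_{ij}$ vanishing on $L$. The fields $V_i^t=\kappa_t^*V_i$ extend smoothly to $t=0$, where they equal $V_i^{\lin}$. They satisfy
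\[\frac{d}{dt}V_i^t=\sum_j\frac{b_{ij}\circ\kappa_t}{t}\,V_j^t.\]
The coefficients of this linear equation are smooth up to $t=0$, because the $b_{ij}$ vanish on $L$. Its fundamental solution gives $V_i=\sum A_{ij}V_j^{\lin}$ for a smooth invertible matrix $A$. The fields $V_j^{\lin}$ generate $\F_{\lin}$ locally, so $\F=\F_{\lin}$ near $L$.
\end{proof}

\end{document}
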